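# A semiparametric efficiency bound in models with fixed incidental parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a common parameter when each observation has its own unknown, non-random incidental parameter. A folklore conjecture, examined by Pfanzagl (1993), states that the efficiency bound of the corresponding mixture model applies here as well. For permutation symmetric estimators, this has been proved only for scalar incidental parameters whose standardized empirical process satisfies a compactness condition. We prove it at every array whose empirical distribution converges, in any dimension and with no rate of convergence. Besides regularity in the common parameter, we assume either square integrable likelihood ratios, or smoothness in the incidental parameter together with a positive limiting density. An example shows that the conjecture is false if no such assumption is made. The bound is computed in a hypothetical population with random incidental parameters and is transferred to the fixed array by a contamination argument. The same method gives the efficiency bound for average effects.

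**Keywords:** functional model; local asymptotic normality; Neyman–Scott problem; permutation symmetry; semiparametric efficiency

## 1. Introduction

Incidental parameters arise when a study takes a few measurements on each of many units, such as matched pairs, subjects in a short panel or specimens measured with error. The law of the record $X_i$ of unit $i$ depends on a parameter $\theta$ common to all units and on a parameter $\eta_i$ of its own (Neyman and Scott (1948)). Two treatments of the $\eta_i$ have been developed. In the *structural* model of Kiefer and Wolfowitz (1956), they are drawn independently from an unknown distribution $G$. The records are then i.i.d., and semiparametric theory gives a lower bound for the asymptotic variance of estimators of $\theta$; see Lindsay (1983) and Bickel *et al.* (1993). In the *functional* model, the $\eta_i$ are unknown constants, and that theory says nothing about any particular array of constants.

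One expects the structural bound to hold in the functional model, with $G$ equal to the empirical distribution of the $\eta_i$ or its limit. Pfanzagl (1993) examined this conjecture and gave an example of superefficiency. Some restriction on the estimator is needed, because a guess of each $\eta_i$ can be built into it (Section 4). The natural restriction is *symmetry*, that is, invariance under permutations of the units.

Whether symmetry rules out superefficiency has been discussed since Bickel and Klaassen (1986). Strasser (1996) proved the bound for symmetric estimators when $\eta$ is one-dimensional and the centered and standardized empirical process of the array satisfies a compactness condition. Strasser (1998) proved it for estimators with a related but different property, called perturbation symmetry. For symmetric estimators at a general array, the question has, to our knowledge, remained open.

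Unordered samples have since been studied for other purposes. Han and Niles-Weed (2024) and Liang and Han (2025) bound the $\chi^2$ divergence between a permuted sample and its i.i.d. counterpart. Such bounds transfer rates of convergence, but do not identify asymptotic variances. Lockhart (2016) shows that symmetric tests of homogeneity are powerless against certain local alternatives, and Shvets (2026) obtains Gaussian limits for shuffled histograms of fixed composition. Closest to our Theorem 1, Harchaoui *et al.* (2024) show that an average over Gibbs-weighted matchings of two i.i.d. samples is, to first order, a projection onto additive functions. They assume a square integrable kernel and a spectral gap. Theorem 1 needs neither, and it concerns a fixed array and the whole likelihood ratio.

Our approach comes from the treatment of case-control studies in Ma (2010). There, a sample with fixed numbers of cases and controls is regarded as a slightly contaminated random sample from a hypothetical population. The contamination has no first order effect on an estimating function that has mean zero given disease status. We let the incidental parameter play the part of disease status and reverse the argument. An estimator that remains valid when the array is slightly contaminated must pay the same price in variance as an estimating function that has mean zero given $\eta$.

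In Section 2, we show that the unordered sample is locally asymptotically normal and calculate its scores in the hypothetical population. In Section 3, we construct least favorable contaminations and prove the bound for tests, median unbiased estimators and regular estimators. Section 4 contains examples, including a model in which the conjecture fails. Section 5 discusses the scope of the results. All proofs are in the Appendix.

## 2. Fixed labels versus i.i.d. labels

Let $\theta$ range over an open subset of $\mathbb R^k$, and let $\eta$ range over a Polish space $H$ with compatible metric $d$. For each $n$, the observations $X_1,\dots,X_n$ are independent, and $X_i$ has density $p(x;\theta,\eta_{ni})$ with respect to a $\sigma$-finite measure $\mu$. We call $\eta_{ni}$ the *label* of unit $i$ and abbreviate it to $\eta_i$.

Fix $\theta_0$ and an array of labels, with empirical distributions $G_n$. A function $J\ge0$ on $H$ is called *uniformly integrable* if
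$$\lim_{K\to\infty}\limsup_n\int J\,1(J>K)\,\mathrm dG_n=0.$$
We assume the following throughout.

**(C1)** The density $p$ is positive. For each $x$, both $p$ and its $\theta$-gradient $\dot p$ are continuous in $(\theta,\eta)$. The information $\int|\dot p|^2/p\,\mathrm d\mu$ is finite and continuous in $(\theta,\eta)$.

**(C2)** $G_n$ converges weakly to a probability measure $G$. For some neighborhood $N$ of $\theta_0$, the function $J(\eta)=\sup_{\theta\in N}\int|\dot p|^2/p\,\mathrm d\mu$ is uniformly integrable.

Write $p_\eta=p(\cdot\,;\theta_0,\eta)$, with expectation $E_\eta$. The law of the actual sample at $\theta_0$ is $P_n$, with expectation $E_n$. In the *hypothetical population*, $\eta$ has law $G$ and, given $\eta$, $X$ has density $p_\eta$. The symbols $E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to this population and its $L^2$ space.

A case-control sample can be turned into a random sample by changing $\mathrm O_p(n^{1/2})$ units. That is no longer possible here: if $G$ has no atoms, a random sample of labels almost surely shares no value with the array. We show that the hypothetical population nevertheless describes everything that a symmetric statistic can detect, to first order.

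Let $\mathcal L$ be the space of square integrable functions $u(X,\eta)$ with $E(u|\eta)=0$, and let
$$\mathcal A=\text{the closure of }\{\varphi(X)-E_\eta\varphi:\ \varphi\text{ bounded and measurable}\}.\tag{2.1}$$
Denote by $\Pi$ the orthogonal projection onto $\mathcal A$. The space $\mathcal A$ has the same form as the nuisance tangent space of Ma (2010), with the label in place of disease status.

To evaluate functions along the array, we need continuous versions. Let $\mathcal C$ consist of the functions $u(x,\eta)$ such that:

- $u$ is measurable in $x$ and continuous in $\eta$;
- $E_\eta u=0$ for every $\eta$;
- $E_\eta u^2$ is finite, continuous and uniformly integrable.

This is a linear space, and it contains the components of the score $S=\dot p(x;\theta_0,\eta)/p_\eta(x)$. Let $\mathcal F_n$ be the $\sigma$-field of symmetric events. For $u\in\mathcal C$, put
$$Z_n(u)=n^{-1/2}\sum_{i=1}^n u(X_i,\eta_i),\qquad \Delta_n(u)=E_n\{Z_n(u)\,|\,\mathcal F_n\}.$$
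A product law $Q_n$, with marginal $\mu$-densities $q_{ni}$, is a *local alternative with score* $u\in\mathcal C$ if
$$\sum_{i=1}^n\int\Big\{q_{ni}^{1/2}-p_{\eta_i}^{1/2}-\tfrac12n^{-1/2}u(x,\eta_i)p_{\eta_i}^{1/2}\Big\}^2\mathrm d\mu\to0.\tag{2.2}$$

**Theorem 1.** *Assume (C1) and (C2), and let $u\in\mathcal C$. Under $P_n$, $\Delta_n(u)$ converges in distribution to $\operatorname{Normal}(0,\|\Pi u\|^2)$. If $Q_n$ is a local alternative with score $u$, then its likelihood ratio $\bar L_n$ with respect to $P_n$ on $\mathcal F_n$ is uniformly integrable under $P_n$, and*
$$\log\bar L_n=\Delta_n(u)-\tfrac12\|\Pi u\|^2+\mathrm o_p(1).$$

Since $\Delta_n$ is linear, the convergence holds jointly for finitely many scores. Thus, forgetting the order of the units acts on scores as the projection $\Pi$.

The reason is that $u-\Pi u$ has mean zero given $\eta$ and also given $X$. Its sum over the units only records which observation goes with which label. We prove that this sum is asymptotically independent of the unordered sample by exchanging two observations at a time, using the method of exchangeable pairs of Stein (1986).

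## 3. A semiparametric efficiency bound

### 3.1. Geometric approach

Suppose that only $X$ is observed in the hypothetical population. This is the structural model. Its score for $\theta$ is $E(S|X)$, and its nuisance tangent space is the closure of $[E\{a(\eta)|X\}:Ea=0,\ Ea^2<\infty]$. Among the mean zero functions of $X$, the orthogonal complement of this space is
$$\mathcal E=\{\varphi(X):E\varphi^2<\infty,\ E(\varphi|\eta)=0\}.$$
The efficient score $S_{\mathrm{eff}}$ is the projection of $E(S|X)$ onto $\mathcal E$, which is also the projection of $S$ onto $\mathcal E$. The efficient information is $I=E(S_{\mathrm{eff}}S_{\mathrm{eff}}^{\mathrm T})$. For a fixed vector $c\neq0$, the structural bound for $c^{\mathrm T}\theta$ is
$$V=\sup_t\frac{(c^{\mathrm T}t)^2}{t^{\mathrm T}It}\in(0,\infty],$$
where $0/0=0$. It equals $c^{\mathrm T}I^{-1}c$ when $I$ is invertible.

The space $\mathcal E$ is a closed subspace of $\mathcal A$. By Theorem 1, a symmetric statistic tailored to the true array has access to the score $\Pi S$. To obtain the structural bound, we must cancel the excess $\Pi S-S_{\mathrm{eff}}$ by altering the array.

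### 3.2. Construction of the contamination

We now add one of two conditions, and refer to either as (C3).

**(C3a)** For each $\eta^*\in H$, the function $\chi_{\eta^*}(\theta,\eta)=\int p^2(x;\theta,\eta^*)/p(x;\theta,\eta)\,\mathrm d\mu$ is finite and continuous.

**(C3b)** $H$ is an open connected subset of a Euclidean space, and (C1) holds with the gradient taken in $(\theta,\eta)$ jointly. Moreover, $G$ has a Lebesgue density that is bounded away from zero on compact subsets of $H$.

Condition (C3a) places no restriction on $H$ or $G$. It holds, for instance, whenever $X$ takes finitely many values.

Under (C3a), we contaminate by *substitution*. Call a pair $(\eta^*,b)$ admissible if $b\ge0$ is a bounded continuous function on $H$ and $\chi_{\eta^*}$ is bounded on $N'\times\{b>0\}$ for some neighborhood $N'$ of $\theta_0$. Take finitely many admissible pairs $(\eta_r^*,b_r)$. Independently for each $i$, replace $\eta_i$ by $\eta_r^*$ with probability $n^{-1/2}b_r(\eta_i)$. The associated score is
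$$u(x,\eta)=\sum_r b_r(\eta)\Big\{\frac{p_{\eta_r^*}(x)}{p_\eta(x)}-1\Big\}.\tag{3.1}$$

Under (C3b), we contaminate by a *shift*. Take a continuous vector field $b$ with compact support in $H$, and replace $\eta_i$ by $\eta_i+n^{-1/2}b(\eta_i)$. The associated score is $u=b(\eta)^{\mathrm T}\nabla_\eta\log p_\eta(x)$.

In either case, these scores form a convex cone $\mathcal U\subset\mathcal C$. From now on, $\theta_n=\theta_0+n^{-1/2}t$, where $t\in\mathbb R^k$.

**Lemma 1.** *The law of the sample at $\theta_n$, after a contamination with score $u\in\mathcal U$, is a local alternative with score $t^{\mathrm T}S+u$.*

**Lemma 2.** *If $f\in\mathcal A$ and $\langle f,u\rangle\le0$ for all $u\in\mathcal U$, then $f\in\mathcal E$. Consequently, for every $t$,*
$$\inf_{u\in\mathcal U}\|\Pi(t^{\mathrm T}S+u)\|^2\le t^{\mathrm T}It.\tag{3.2}$$

### 3.3. Semiparametric efficiency

Call $(\eta'_{ni})$ a *neighboring array* if $\sum_i\min\{1,d(\eta_{ni},\eta'_{ni})\}=\mathrm O(n^{1/2})$ and all its altered entries lie in one compact subset of $H$. We only require a procedure to be valid at the neighbors of the single array under study.

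An estimator $T_n$ of $c^{\mathrm T}\theta$ is *asymptotically median unbiased* if, for every $t$ and every neighboring array, the probabilities at $\theta_n$ of $\{T_n\ge c^{\mathrm T}\theta_n\}$ and of $\{T_n\le c^{\mathrm T}\theta_n\}$ both have limit inferior at least $1/2$. Let $\Phi$ be the standard normal distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$ for $0<\alpha<1$.

**Theorem 2.** *Assume (C1)–(C3).*

*(i) Suppose that a sequence of symmetric tests has asymptotic level at most $\alpha$ at $\theta_0$ along every neighboring array. Then the limit superior of its power at $\theta_n$ and the given array is at most $\Phi\{(t^{\mathrm T}It)^{1/2}-z_\alpha\}$.*

*(ii) If $T_n$ is symmetric and asymptotically median unbiased, then, for all $a_1,a_2>0$,*
$$\limsup_n P_n\{-a_1<n^{1/2}(T_n-c^{\mathrm T}\theta_0)<a_2\}\le\Phi(a_2V^{-1/2})-\Phi(-a_1V^{-1/2}).$$

Part (ii) is the conjectured bound. It needs no rate for $G_n\to G$, and $T_n$ need not have a limit distribution.

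Two additions can be made when the bounded functions $\varphi$ with $E_\eta\varphi=0$ for all $\eta\in H$ are dense in $\mathcal E$. For simplicity, take $k=1$.

First, the information $I(G_n)$ of the structural model at $G_n$ satisfies, for each such $\varphi\ne0$,
$$I(G_n)\ge\frac{\{\int E_\eta(\varphi S)\,\mathrm dG_n\}^2}{\int E_\eta\varphi^2\,\mathrm dG_n}\to\frac{\langle\varphi,S\rangle^2}{\|\varphi\|^2}.$$
Hence $\liminf I(G_n)\ge I$, so the bound also holds when evaluated at the empirical distribution, which is how Pfanzagl (1993) states the conjecture.

Second, the test that rejects when $\sum\varphi(X_i)>z_\alpha\{\sum\varphi^2(X_i)\}^{1/2}$ meets the hypothesis of (i). By Le Cam's third lemma, its limiting power is $\Phi(t\langle\varphi,S\rangle/\|\varphi\|-z_\alpha)$. Therefore, the bound in (i) cannot be lowered.

The method also applies to an average effect
$$\tau_n(\theta,\eta)=n^{-1}\sum_{i=1}^n m(\theta,\eta_{ni}).$$
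Here, $m$ is real valued, $m$ and its $\theta$-gradient $\dot m$ are continuous, and $\sup_{\theta\in N}|\dot m|$ is uniformly integrable. An estimator $T_n$ is *regular with limit $F$* if $n^{1/2}\{T_n-\tau_n(\theta_n,\eta')\}$ converges in distribution to $F$ under $(\theta_n,\eta')$, for every $t$ and every neighboring array $\eta'$.

Write $m(\eta)=m(\theta_0,\eta)$. Let $\mathcal M$ be the set of measurable functions $\varphi(x)$ such that
$$E_\eta\varphi=m(\eta)\ \text{ for all }\eta\in H,\qquad E\operatorname{var}(\varphi|\eta)<\infty,\qquad E[\{\varphi-m(\eta)\}S]=E\dot m(\theta_0,\eta).$$

**Theorem 3.** *Assume (C1) and (C2), and let $T_n$ be symmetric and regular with limit $F$.*

*(i) Under (C3a), $\mathcal M$ is non-empty and $F$ is the convolution of $\operatorname{Normal}(0,V_m)$ with a probability measure, where*
$$V_m=\min_{\varphi\in\mathcal M}E\operatorname{var}(\varphi|\eta).$$

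*(ii) If $m=c^{\mathrm T}\theta$, then, under either form of (C3), $V$ is finite and $F$ is the convolution of $\operatorname{Normal}(0,V)$ with a probability measure.*

For $m=c^{\mathrm T}\theta$, the functions $\varphi-c^{\mathrm T}\theta_0$ with $\varphi\in\mathcal M$ are the normalized estimating functions that are unbiased for every label. So, under (C3a), a symmetric regular estimator can exist only if such a function exists, and it cannot improve on the best one. For general $m$ with $Em^2<\infty$, the bound equals $\min_{\mathcal M}\operatorname{var}(\varphi)-\operatorname{var}\{m(\eta)\}$. The second term is the gain from estimating the average over the actual units rather than over the population.

## 4. Examples

In the first three examples, (C1) and (C3a) hold and there is a complete sufficient statistic $W$ for $\eta$ at $\theta_0$. Suppose that the support of $G$ has an accumulation point. By analyticity in $\eta$, we then have $\mathcal E=\{\varphi:E\varphi^2<\infty,\ E(\varphi|W)=0\}$, and so $S_{\mathrm{eff}}=E(S|X)-E(S|W)$. The density condition of Section 3.3 holds, because $\varphi-E(\varphi|W)$ is bounded whenever $\varphi$ is.

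*Replicated normal measurements.* Let $X$ consist of $r\ge2$ independent $\operatorname{Normal}(\eta,\theta)$ variables, and let $W$ be their mean. Then $V=2\theta_0^2/(r-1)$. The pooled within-unit variance attains this value at every array.

*Matched pairs.* Let $X=(Y_0,Y_1)$ have independent binary components, with $\operatorname{logit}\Pr(Y_j=1)=\eta+j\theta$, and let $W=Y_0+Y_1$. With $\pi=\mathrm e^{\theta_0}/(1+\mathrm e^{\theta_0})$, we obtain $I=\Pr(W=1)\pi(1-\pi)$. The logarithm of the ratio of the two counts of discordant pairs attains the bound.

*Errors in variables.* Let $X=(Y,Z)$ have independent components $Y\sim\operatorname{Normal}(\theta\eta,1)$ and $Z\sim\operatorname{Normal}(\eta,1)$, and suppose that $\eta^2$ is uniformly integrable. Here, $W=Z+\theta_0Y$ and
$$S_{\mathrm{eff}}=\frac{E(\eta|W)(Y-\theta_0Z)}{1+\theta_0^2}.$$
If $G=\operatorname{Normal}(0,\sigma^2)$, then $E(\eta|W)$ is linear in $W$, and orthogonal regression solves the efficient score equation. Its variance is
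$$V=(1+\theta_0^2)/\sigma^2+1/\sigma^4,$$
which is optimal among symmetric estimators however slowly $G_n$ converges. In contrast, the estimator $\sum\eta_iY_i/\sum\eta_iZ_i$, which has the given array built in, is regular at that array and has the smaller variance $(1+\theta_0^2)/\sigma^2$. Thus, symmetry cannot be omitted.

Condition (C3) cannot be omitted either. If a small fraction of the observations reveal their labels very precisely, then a symmetric estimator can check a guess of the whole array.

**Theorem 4.** *There exist a model with $\theta\in\mathbb R$ and $H=[0,1]$ satisfying (C1), an array satisfying (C2) with $G$ uniform, and a symmetric estimator $T_n$, with the following properties.*

*(i) The probabilities of $\{T_n\ge\theta\}$ and $\{T_n\le\theta\}$ tend to $1/2$, uniformly over $\theta$ and over all arrays.*

*(ii) At the given array, $n^{1/2}(T_n-\theta)$ converges in distribution to $\operatorname{Normal}(0,1)$, although $I<1$ and $\limsup I(G_n)<1$.*

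## 5. Conclusion

Permutation symmetry excludes superefficiency in the functional model under (C3), but not in general. The positive result holds at each individual array and in any dimension. It rests on two facts: discarding the order of the units projects scores onto $\mathcal A$, and contamination of the array removes whatever part of $\mathcal A$ is not centered given the label. Both facts are verified in the hypothetical population, although the array need not be close to a random sample from it.

We do not claim that (C3) is necessary, and we have used the positivity of the densities throughout. Our results are lower bounds. We have not constructed an estimator that attains them in every model, a problem that already arises for i.i.d. labels.

## Appendix

We repeatedly use Scheffé's lemma and the following two facts.

**(F1)** Pointwise convergence, together with convergence of $L^2(\mu)$ norms, implies convergence in $L^2(\mu)$. In particular, $\dot p/p^{1/2}$ is $L^2(\mu)$-continuous, and so is $up_\eta^{1/2}$ for $u\in\mathcal C$. It follows that $\mathcal C$ is linear and that $p^{1/2}$ is differentiable in $L^2(\mu)$, which gives $E_\eta S=0$.

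**(F2)** If $r_n\to0$ uniformly on compact sets and $|r_n|$ is dominated by a uniformly integrable function, then $\int r_n\,\mathrm dG_n\to0$. This holds because $(G_n)$ is tight.

Let $\mathcal B$ be the class of bounded functions $g(x,\eta)$ that are measurable in $x$ and continuous in $\eta$. It is dense in $L^2$, and $g-E_\eta g\in\mathcal C$ for $g\in\mathcal B$. Hence, the bounded members of $\mathcal C$ are dense in $\mathcal L$.

For $u\in\mathcal C$, we have $E_nZ_n^2(u)\to\|u\|^2$. Approximation by bounded members of $\mathcal C$ then shows that $Z_n(u)$ is asymptotically $\operatorname{Normal}(0,\|u\|^2)$, that $n^{-1}\sum u^2(X_i,\eta_i)\to\|u\|^2$ in probability, and that $\max_i|u(X_i,\eta_i)|=\mathrm o_p(n^{1/2})$.

### The structure of $\mathcal A$

For two pairs $(x,\eta)$ and $(x',\eta')$, define
$$w=\frac{p_\eta(x')p_{\eta'}(x)}{p_\eta(x)p_{\eta'}(x')+p_\eta(x')p_{\eta'}(x)},\qquad Dg=g(x,\eta)+g(x',\eta')-g(x',\eta)-g(x,\eta').$$
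Both are unchanged when the two pairs are interchanged. When only $x$ and $x'$ are interchanged,
$$Dg\text{ changes sign and }\ w\,p_\eta(x)p_{\eta'}(x')\text{ is unchanged.}\tag{A.1}$$
For $g\in\mathcal B$, put $\psi=wDg$ and
$$\bar\psi(x,\eta,\eta')=\int\psi\,p_{\eta'}(x')\,\mathrm d\mu(x'),\qquad Bg(x,\eta)=\int\bar\psi(x,\eta,\eta')\,\mathrm dG(\eta').$$
The function $\bar\psi$ is bounded and continuous in $(\eta,\eta')$. By (A.1), $E_\eta\bar\psi(X,\eta,\eta')=0$ for all $\eta$ and $\eta'$. Thus, $Bg$ is a bounded member of $\mathcal C$.

**Lemma 3.** *(i) A function $f\in\mathcal L$ lies in $\mathcal A$ if and only if $f=\varphi(X)-\bar\varphi(\eta)$ almost surely, for some real measurable $\varphi$ and $\bar\varphi$. In that case, $E_\eta\varphi^2<\infty$ and $\bar\varphi(\eta)=E_\eta\varphi$ for $G$-almost all $\eta$. Moreover, $\varphi_K-E_\eta\varphi_K\to f$ in $L^2$, where $\varphi_K=\max\{-K,\min(\varphi,K)\}$.*

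*(ii) The space $\{Bg:g\in\mathcal B\}$ is a dense subspace of the orthogonal complement of $\mathcal A$ in $\mathcal L$.*

*Proof.* Let the two pairs be independent draws from the hypothetical population. The symmetries above give, for $f\in L^2$,
$$E\{w(Df)^2\}\le16\|f\|^2,\qquad\langle Bg,f\rangle=\tfrac14E(w\,Dg\,Df).\tag{A.2}$$
Let $\mathcal K$ be the set of $f\in\mathcal L$ that are orthogonal to every $Bg$. Since $\mathcal B$ is dense and $w>0$, (A.2) shows that $f\in\mathcal L$ belongs to $\mathcal K$ if and only if $Df=0$ almost everywhere. The closed space $\mathcal K$ therefore contains every additive function in $\mathcal L$, and hence contains $\mathcal A$.

Conversely, let $f\in\mathcal K$. As $p>0$, the law of $(X,\eta)$ is equivalent to $\mu\times G$. By Fubini's theorem, we can fix $(x',\eta')$ so that $Df=0$ for almost all $(x,\eta)$. This gives $f=\varphi(x)-\bar\varphi(\eta)$. The claims about $E_\eta\varphi^2$ and $\bar\varphi$ follow from $f\in\mathcal L$.

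Truncation is a contraction, so $|\varphi_K-\bar\varphi_K|\le|f|$. Hence, $\varphi_K-\bar\varphi_K\to f$ in $L^2$. Subtracting conditional means given $\eta$ yields $\varphi_K-E_\eta\varphi_K\to f$. Thus, $\mathcal K=\mathcal A$, which proves both parts. ∎

### Proof of Theorem 1

*Step 1: a pairwise representation.* Fix $g\in\mathcal B$ and put $v=Bg$. Let $\psi_{ij}$ denote $\psi$ evaluated at units $i$ and $j$, and set
$$U_n=n^{-3/2}\sum_{i<j}\psi_{ij}.$$
Let $\mathbf X^{ij}$ be the sample $\mathbf X$ with $X_i$ and $X_j$ exchanged. By (A.1), every bounded measurable $\Gamma$ satisfies
$$E_n\{\psi_{ij}\Gamma(\mathbf X)\}=\tfrac12E_n[\psi_{ij}\{\Gamma(\mathbf X)-\Gamma(\mathbf X^{ij})\}].\tag{A.3}$$
In particular, $E_n(U_n|\mathcal F_n)=0$.

The variables $\psi_{ij}-E_n(\psi_{ij}|X_i)-E_n(\psi_{ij}|X_j)$ are bounded and mutually orthogonal. They contribute $\mathrm O(n^{-1})$ to the second moment of $U_n$. Up to an error of order $n^{-1/2}$ in $L^2(P_n)$, we therefore have
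$$U_n-Z_n(v)=n^{-1/2}\sum_i\int\bar\psi(X_i,\eta_i,\eta')\,\mathrm d(G_n-G)(\eta').$$
The right-hand side has mean zero and variance
$$\iiint E_\eta\{\bar\psi(X,\eta,\eta')\bar\psi(X,\eta,\eta'')\}\,\mathrm dG_n(\eta)\,\mathrm d(G_n-G)(\eta')\,\mathrm d(G_n-G)(\eta'').$$
This tends to zero because the integrand is bounded and continuous. Consequently,
$$E_n\{U_n-Z_n(v)\}^2\to0,\qquad E_n\Delta_n^2(v)\to0.\tag{A.4}$$

*Step 2: asymptotic independence.* Let $Y_n$ be any complex symmetric statistics with $|Y_n|\le1$, and put $\gamma_n(s)=E_n\{Y_n\mathrm e^{\mathrm isZ_n(v)}\}$. Exchanging $X_i$ and $X_j$ leaves $Y_n$ fixed and subtracts $n^{-1/2}(Dv)_{ij}$ from $Z_n(v)$. Thus, (A.3) and a Taylor expansion give
$$E_n\{U_nY_n\mathrm e^{\mathrm isZ_n(v)}\}=\frac{\mathrm is}{2}E_n\Big\{Y_n\mathrm e^{\mathrm isZ_n(v)}\,n^{-2}\sum_{i<j}\psi_{ij}(Dv)_{ij}\Big\}+\mathrm O(s^2n^{-1/2}).$$
The variable $n^{-2}\sum_{i<j}\psi_{ij}(Dv)_{ij}$ has variance $\mathrm O(n^{-1})$. By weak convergence and (A.2), its mean tends to $\frac12E(w\,Dg\,Dv)=2\|v\|^2$. Together with (A.4), this gives
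$$\gamma_n'(s)=-s\|v\|^2\gamma_n(s)+\mathrm o(1),$$
uniformly for bounded $s$. Integrating, we obtain
$$\gamma_n(s)-\mathrm e^{-s^2\|v\|^2/2}E_nY_n\to0.\tag{A.5}$$

*Step 3: general scores.* Let $u\in\mathcal C$ and $\delta>0$. By Lemma 3, we can write $u=f+v+r$, where:

- $f=\varphi-E_\eta\varphi$ with $\varphi$ bounded, and $\|f-\Pi u\|<\delta$;
- $v=Bg$, and $\|v-(u-\Pi u)\|<\delta$;
- $r\in\mathcal C$, and $\|r\|<2\delta$.

The statistic $Z_n(f)$ is symmetric, so $\Delta_n(f)=Z_n(f)$. Put $R_n=Z_n(u)-\Delta_n(u)$. By (A.4), the $L^2(P_n)$ norms of $\Delta_n(u)-Z_n(f)$ and of $R_n-Z_n(v)$ both have limit superior at most $2\delta$.

Letting $\delta\to0$ proves the asserted normality of $\Delta_n(u)$. With $\rho=\|u-\Pi u\|$, it also extends (A.5) to
$$E_n(Y_n\mathrm e^{\mathrm isR_n})-\mathrm e^{-s^2\rho^2/2}E_nY_n\to0.\tag{A.6}$$

*Step 4: the likelihood ratio.* Let $L_n=\mathrm dQ_n/\mathrm dP_n$. We first recall Le Cam's expansion of $\log L_n$. Put $W_i=2\{(q_{ni}/p_{\eta_i})^{1/2}(X_i)-1\}$. By (2.2),
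$$\sum_iE_n\{W_i-n^{-1/2}u(X_i,\eta_i)\}^2\to0,$$
and we also have $E_nW_i=-\frac14E_nW_i^2$. Therefore, $\sum W_i=Z_n(u)-\frac14\|u\|^2+\mathrm o_p(1)$, $\sum W_i^2=\|u\|^2+\mathrm o_p(1)$ and $\max|W_i|=\mathrm o_p(1)$. It follows that
$$\log L_n=2\sum_i\log(1+W_i/2)=Z_n(u)-\tfrac12\|u\|^2+\mathrm o_p(1).$$
Equivalently, $L_n=A_nC_n+\mathrm o_p(1)$, where
$$A_n=\exp\{\Delta_n(u)-\tfrac12\|\Pi u\|^2\},\qquad C_n=\exp(R_n-\tfrac12\rho^2).$$
Since $E_nL_n=1$ and the limit law of $L_n$ has mean one, $L_n$ is uniformly integrable. So is $\bar L_n=E_n(L_n|\mathcal F_n)$.

Fix $K>0$, and let $Y_n$ be the sign of $\bar L_n-\min(A_n,K)$. Consider any subsequence along which $(Y_n,A_n,C_n)$ converges in distribution, say to $(Y,A,C)$. Applying (A.6) to bounded functions of $(Y_n,A_n)$ shows that $C$ is independent of $(Y,A)$. Both $A$ and $C$ are lognormal with mean one. Along this subsequence,
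$$E_n|\bar L_n-\min(A_n,K)|=E_n[Y_n\{L_n-\min(A_n,K)\}]\to\mathbb E\{Y(A-K)_+\}\le\mathbb E(A-K)_+.$$
Letting $K\to\infty$ gives $\bar L_n-A_n=\mathrm o_p(1)$. Since $\log A_n$ is tight, the theorem follows. ∎

### Proof of Lemma 1

Let $q_n(x;\eta)$ be the density, at $\theta_n$ and after contamination, of a unit with original label $\eta$. Let $r_n(\eta)$ be the squared $L^2(\mu)$ norm of
$$n^{1/2}(q_n^{1/2}-p_\eta^{1/2})-\tfrac12(t^{\mathrm T}S+u)p_\eta^{1/2}.$$
The left-hand side of (2.2) is $\int r_n\,\mathrm dG_n$. By (F2), it suffices to show that $r_n$ is bounded by a constant multiple of $1+J$, and that $r_n\to0$ along every convergent sequence of labels.

Without contamination, both properties follow from (F1) and the identity
$$n^{1/2}\{p^{1/2}(x;\theta_n,\eta)-p_\eta^{1/2}(x)\}=\frac12\int_0^1t^{\mathrm T}\frac{\dot p}{p^{1/2}}(x;\theta_0+sn^{-1/2}t,\eta)\,\mathrm ds.$$

For a shift, we use the same identity along the segment from $(\theta_0,\eta)$ to $(\theta_n,\eta+n^{-1/2}b(\eta))$. The label moves only within a compact set, on which the joint information is bounded.

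For a substitution, $q_n=p(x;\theta_n,\eta)(1+n^{-1/2}u_n)$, where $u_n$ is (3.1) evaluated at $\theta_n$. The additional term is
$$n^{1/2}\{q_n^{1/2}-p^{1/2}(x;\theta_n,\eta)\}=\frac{u_n\,p^{1/2}(x;\theta_n,\eta)}{1+(1+n^{-1/2}u_n)^{1/2}}.$$
By admissibility, the numerator is bounded in $L^2(\mu)$, uniformly in $\eta$. Along a convergent sequence of labels, it converges in $L^2(\mu)$ to $up_\eta^{1/2}$, by (C3a) and (F1). The denominator is at least one and tends to two pointwise. Both properties follow. ∎

### Proof of Lemma 2

Write $f=\varphi-\bar\varphi$, as in Lemma 3. It suffices to show that $\bar\varphi$ is $G$-almost surely constant.

Assume (C3a). Since $E_\eta\varphi^2<\infty$ for some $\eta$, the Cauchy–Schwarz inequality shows that $E_{\eta^*}|\varphi|<\infty$ for every $\eta^*$. The score $u$ of a single admissible pair $(\eta^*,b)$ satisfies
$$\langle f,u\rangle=\int b(\eta)\{E_{\eta^*}\varphi-\bar\varphi(\eta)\}\,\mathrm dG(\eta).\tag{A.7}$$
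Fix $\eta^*$. Each point of $H$ has an open neighborhood on which $\chi_{\eta^*}$ is bounded, uniformly for $\theta$ near $\theta_0$. On this neighborhood, the term in braces is $G$-integrable, and every bounded continuous $b\ge0$ vanishing outside it is admissible. Countably many such neighborhoods cover $H$.

The hypothesis therefore gives $E_{\eta^*}\varphi\le\operatorname{ess\,inf}\bar\varphi$ for every $\eta^*$. But $E_{\eta^*}\varphi=\bar\varphi(\eta^*)$ for $G$-almost all $\eta^*$, so $\bar\varphi$ is almost surely constant.

Now assume (C3b). Here $\mathcal U$ is a linear space, so the hypothesis gives $E_\eta(f\nabla_\eta\log p_\eta)=0$ almost everywhere. The function $h_K(\eta)=E_\eta\varphi_K$ is continuously differentiable, with
$$\nabla h_K=E_\eta\{(\varphi_K-h_K)\nabla_\eta\log p_\eta\}.$$
On a closed ball in $H$, the information is bounded and the density of $G$ is bounded below. Since $\varphi_K-h_K\to f$ in $L^2$, we obtain $\nabla h_K\to0$ in the Lebesgue $L^2$ space of the ball. By Poincaré's inequality, $h_K$ minus its average over the ball tends to zero in that space. Also, $h_K\to\bar\varphi$ almost everywhere. Thus, $\bar\varphi$ is almost everywhere constant on each ball, and hence on the connected set $H$.

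Finally, we have shown that the polar in $\mathcal A$ of the convex cone $\Pi\mathcal U$ is contained in $\mathcal E$. By the bipolar theorem, the closure of $\Pi\mathcal U$ contains the orthogonal complement of $\mathcal E$ in $\mathcal A$. In particular, it contains $t^{\mathrm T}(S_{\mathrm{eff}}-\Pi S)$, which proves (3.2). ∎

### Proof of Theorem 2

A shift produces a neighboring array. A substitution changes at most $Cn^{1/2}$ labels with probability tending to one, for a suitable constant $C$, and the new labels belong to a fixed finite set. Any sequence of such outcomes is a neighboring array. By selecting the worst outcome for each $n$, we see that the hypotheses on the tests and on $T_n$ hold uniformly over these outcomes. They therefore hold under the contaminated laws.

Let $Q_n^0$ and $Q_n^1$ be local alternatives with scores $u_0$ and $u_1$, and put $\sigma=\|\Pi(u_1-u_0)\|$ and $\lambda=\exp(z_\alpha\sigma-\sigma^2/2)$. By Theorem 1, any symmetric tests $\xi_n$ satisfy
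$$\int\xi_n\,\mathrm dQ_n^1-\lambda\int\xi_n\,\mathrm dQ_n^0\le E_n(\bar L_n^1-\lambda\bar L_n^0)_+\to\Phi(\sigma-z_\alpha)-\lambda\alpha.$$
Consequently,
$$\limsup\int\xi_n\,\mathrm dQ_n^0\le\alpha\quad\text{implies}\quad\limsup\int\xi_n\,\mathrm dQ_n^1\le\Phi(\sigma-z_\alpha).\tag{A.8}$$

For (i), use Lemma 1 with $u_0=u\in\mathcal U$ and $u_1=t^{\mathrm T}S$. Then minimize over $u$, applying (3.2) to $-t$.

For (ii), choose $t$ with $c^{\mathrm T}t=a_2$. Apply (A.8) with $\xi_n=1(T_n<c^{\mathrm T}\theta_n)$, $\alpha=1/2$, $u_0=t^{\mathrm T}S+u$ and $Q_n^1=P_n$. Minimize first over $u$ and then over $t$. Since $\inf\{t^{\mathrm T}It:c^{\mathrm T}t=a_2\}=a_2^2/V$, we obtain
$$\limsup P_n\{n^{1/2}(T_n-c^{\mathrm T}\theta_0)<a_2\}\le\Phi(a_2V^{-1/2}).$$
In the same way,
$$\limsup P_n\{n^{1/2}(T_n-c^{\mathrm T}\theta_0)>-a_1\}\le\Phi(a_1V^{-1/2}).$$
The two events cover the sample space. Adding the bounds and subtracting one completes the proof. ∎

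### Proof of Theorem 3

Assume (C3a). We use only admissible pairs for which $m$ is also bounded on $N'\times\{b>0\}$. The localization following (A.7) is unaffected by this restriction.

Let $u_1,\dots,u_k$ be the components of $S$, and let $\kappa_1,\dots,\kappa_k$ be the components of $E\dot m(\theta_0,\eta)$. Add finitely many scores $u_j$ of single pairs $(\eta_j^*,b_j)$, and for these put
$$\kappa_j=\int b_j(\eta)\{m(\eta_j^*)-m(\eta)\}\,\mathrm dG(\eta).$$
Let $h$ be a vector whose first $k$ entries form $t$ and whose other entries are non-negative. Move $\theta_0$ to $\theta_n$ and substitute with the pairs $(\eta_j^*,h_jb_j)$, obtaining a random array $\eta'$. Then
$$n^{1/2}\{\tau_n(\theta_n,\eta')-\tau_n(\theta_0,\eta)\}\to\kappa^{\mathrm T}h$$
in probability. Indeed, the mean converges by (F2) and weak convergence, and the variance is $\mathrm O(n^{-1/2})$.

As in the proof of Theorem 2, regularity holds uniformly over the likely outcomes of the substitution. Hence, under this local alternative, $\tilde T_n=n^{1/2}\{T_n-\tau_n(\theta_0,\eta)\}$ converges in distribution to $F$ shifted by $\kappa^{\mathrm T}h$.

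We now follow the characteristic function proof of the convolution theorem; see Bickel *et al.* (1993). Let $\Sigma$ be the Gram matrix of the $\Pi u_j$. Along a subsequence, $(\tilde T_n,(\Delta_n(u_j))_j)$ converges in distribution under $P_n$ to some $(T,\Delta)$, where $\Delta\sim\operatorname{Normal}(0,\Sigma)$. Since $\tilde T_n$ is symmetric, Theorem 1 gives
$$\mathbb E\exp(\mathrm izT+h^{\mathrm T}\Delta-\tfrac12h^{\mathrm T}\Sigma h)=\hat F(z)\exp(\mathrm iz\kappa^{\mathrm T}h),\tag{A.9}$$
where $\hat F$ is the characteristic function of $F$. Both sides are entire in $h$, and they agree on a real set with non-empty interior. So (A.9) holds for all complex $h$.

If $h$ is real and $\Sigma h=0$, then $h^{\mathrm T}\Delta=0$, and (A.9) forces $\kappa^{\mathrm T}h=0$. Hence, $\kappa=\Sigma\beta$ for some $\beta$, and $\Pi u_j\mapsto\kappa_j$ defines a linear functional with squared norm $s^2=\beta^{\mathrm T}\Sigma\beta$. Taking $h=-\mathrm iz\beta$ yields
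$$\hat F(z)\mathrm e^{z^2s^2/2}=\mathbb E\,\mathrm e^{\mathrm iz(T-\beta^{\mathrm T}\Delta)}.$$
As $\hat F$ does not vanish near zero, $s^2$ is bounded over all finite collections of scores. The functional is therefore represented by an element $f$ of the closed span of all the $\Pi u_j$, with $\|f\|^2=\sup s^2$. By Lévy's continuity theorem, $\hat F(z)\mathrm e^{z^2\|f\|^2/2}$ is a characteristic function. Thus, $\operatorname{Normal}(0,\|f\|^2)$ is a convolution factor of $F$.

It remains to identify $f=\varphi-\bar\varphi$. By (A.7), the equations $\langle f,u_j\rangle=\kappa_j$ imply that, for each $\eta^*$,
$$E_{\eta^*}\varphi-m(\eta^*)=\bar\varphi(\eta)-m(\eta)\qquad\text{for }G\text{-almost all }\eta.$$
The left-hand side is therefore a constant, which we subtract from both $\varphi$ and $\bar\varphi$. Then $f=\varphi-m$ and $\langle f,S\rangle=E\dot m(\theta_0,\eta)$, so $\varphi\in\mathcal M$.

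Conversely, for any $\varphi\in\mathcal M$, the function $\varphi-m$ lies in $\mathcal A$ and represents the same functional. Its projection onto the closed span of the $\Pi u_j$ is thus $f$. This shows that $\|f\|^2=V_m$ and proves (i).

If $m=c^{\mathrm T}\theta$, the construction of $f$ applies to either type of contamination, with $\kappa_j=0$ for $j>k$. Lemma 2 gives $f\in\mathcal E$, and $\langle f,S\rangle=c$. Therefore,
$$(c^{\mathrm T}t)^2=\langle f,t^{\mathrm T}S_{\mathrm{eff}}\rangle^2\le\|f\|^2\,t^{\mathrm T}It$$
for all $t$. Hence, $V\le\|f\|^2$, which proves (ii). ∎

### Proof of Theorem 4

*The model.* Let $X=(Y,Y',K,W)$, where $Y$, $Y'$ and $(K,W)$ are independent, and
$$Y\sim\operatorname{Normal}(\theta+\eta,1),\qquad Y'\sim\operatorname{Normal}(\eta,1),\qquad\Pr(K=l)=\frac1{l(l+1)},\quad l\ge1.$$
Given $K=l$, with probability $1-8^{-l}$ we set $W=\eta+8^{-l}\zeta$, where $\zeta$ has the triangular density on $[-1,1]$. Otherwise, $W$ is uniform on $[-1,2]$.

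The density of $X$ is positive on $\mathbb R^2\times\mathbb N\times[-1,2]$ and continuous in $(\theta,\eta)$, and the information for $\theta$ equals one. Thus, (C1) holds. The grid $\eta_{ni}=(i-\frac12)/n$ satisfies (C2), with $G$ uniform.

The score is $S=Y-\theta_0-\eta$. Since the density is positive, $S$ is not a function of $X$ in the hypothetical population. Hence,
$$I\le E\{E(S|X)^2\}<ES^2=1.$$
Likewise,
$$I(G_n)\le\int\frac{(\int Sp_\eta\,\mathrm dG_n)^2}{\int p_\eta\,\mathrm dG_n}\,\mathrm d\mu.$$
The integrand converges pointwise and is dominated by $\int S^2p_\eta\,\mathrm dG_n$, which converges in $L^1(\mu)$ by Scheffé's lemma. The right-hand side therefore tends to $E\{E(S|X)^2\}<1$.

*The estimator.* For $n\ge3$, put $l=\lceil\log_2n\rceil$, $\omega=8^{-l}\le n^{-3}$ and $\varepsilon=1/\{l(l+1)\}$. Call unit $i$ *tagged* if $K_i=l$. Let $\Omega_n$ be the event that the values $W_i$ of the tagged units lie within $\omega$ of pairwise distinct grid points. Define
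$$T_n=\begin{cases}\bar Y-\frac12&\text{on }\Omega_n,\\ \bar Y-\bar Y'&\text{otherwise.}\end{cases}$$
This estimator is symmetric, and $\Omega_n$ is independent of $(\bar Y,\bar Y')$. With probability at least $1-n\omega$, no tagged unit uses the uniform component. At the grid array, $\Pr(\Omega_n)\to1$, and (ii) follows.

*Median unbiasedness.* Take any array $\eta'$, with mean $\bar\eta'$. Then $\Pr(T_n=\theta)=0$ and
$$\Pr(T_n\ge\theta)-\tfrac12=\Pr(\Omega_n)\big[\Phi\{n^{1/2}(\bar\eta'-\tfrac12)\}-\tfrac12\big].\tag{A.10}$$
Let $M_1$ be the number of labels farther than $2\omega$ from the grid. Each other label is within $2\omega$ of exactly one grid point. At each grid point, form as many disjoint pairs of these labels as possible, and let $M_2$ be the total number of pairs.

Suppose that no tagged unit uses the uniform component. Then $\Omega_n$ fails if one of the $M_1$ units is tagged, or if both members of a pair are tagged. Hence,
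$$\Pr(\Omega_n)\le n\omega+(1-\varepsilon^2)^{M_1+M_2}.$$
This tends to zero uniformly over the arrays with $M_1+M_2\ge n^{1/4}$.

For the remaining arrays, all but at most $M_1+2M_2\le2n^{1/4}$ labels can be matched to distinct grid points within distance $2\omega$. So $|\bar\eta'-\frac12|\le2\omega+2n^{-3/4}$. In both cases, (A.10) tends to zero uniformly, which proves (i). ∎
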